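\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathsf{W}_2}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of distributional stability]{A short proof of the distributional stability\\ of the Szarek and Ball inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskenazis, Nayar and Tkocz showed that the inequalities of Szarek and Ball survive a small perturbation of the law of the summands, provided that no weight carries more than half of the total squared mass. We give short, self-contained proofs of both of their theorems. The first follows by interpolating between first moments of sums with equal weights, and the second from one pointwise comparison with a Gaussian. The proofs allow larger perturbations and remove the third moment from the hypotheses of the second theorem.
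\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 42A38, 26D15, 60G50.

\noindent {\em Key words. Khinchin inequality, cube slicing, distributional stability, Ball's integral inequality.}
\end{footnotesize}


\section{Introduction}

Consider independent uniform random signs $\e_1, \e_2, \dots$ and a unit vector $a$ in $\R^n$. Settling a question of Littlewood, Szarek \cite{Sza} proved that
\begin{equation}\label{eq:Sza}
\E\left|\sum_{j=1}^n a_j\e_j\right| \geq \E\left|\frac{\e_1+\e_2}{\sqrt{2}}\right| = \frac{1}{\sqrt{2}}.
\end{equation}
Haagerup \cite{Haa} later found a Fourier-analytic proof, and Lata\l a and Oleszkiewicz \cite{LO} found one that works in every normed space. Ball's theorem \cite{Ba} on the largest hyperplane section of the cube can be put in a parallel form (see \cite{CKT}): if $\xi_1, \xi_2, \dots$ are independent and uniform on the unit sphere $\mathbb{S}^2$ in $\R^3$, then
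\begin{equation}\label{eq:Ball}
\E\left|\sum_{j=1}^n a_j\xi_j\right|^{-1} \leq \E\left|\frac{\xi_1+\xi_2}{\sqrt{2}}\right|^{-1} = \sqrt{2},
\end{equation}
with $|\cdot|$ the Euclidean norm. Ball derived the main case, $\max_j|a_j| \leq \frac{1}{\sqrt2}$, from his integral inequality
\begin{equation}\label{eq:Ball-int}
\frac{2}{\pi}\int_0^\infty \left|\frac{\sin r}{r}\right|^{2p} \dd r \leq \frac{1}{\sqrt p}, \qquad p \geq 1,
\end{equation}
of which other proofs are due to Nazarov and Podkorytov \cite{NP} and to Melbourne and Roberto \cite{MR}.

Eskenazis, Nayar and Tkocz \cite{ENT} discovered that in the range $\max_j|a_j| \leq \frac{1}{\sqrt2}$, two equal weights remain extremal in \eqref{eq:Sza} and \eqref{eq:Ball} when the law of the summands is slightly perturbed. An earlier extension of Ball's theorem in the same range, to certain product measures, is due to K\"onig and Koldobsky \cite{KK}. The proofs in \cite{ENT} compare a special function of the perturbed law, and also its derivative, with those of the unperturbed law. For \eqref{eq:Ball} this involves three ranges of exponents, a Gaussian approximation, and a quantitative form of \eqref{eq:Ball-int} which rests on the distribution function estimates of \cite{NP}. Recently, Tang and Tkocz \cite{TT1, TT2} found simple proofs of \eqref{eq:Sza} and \eqref{eq:Ball} based on majorisation. These concern the exact laws, and adapting the method to perturbed laws is proposed in \cite{TT1} as a further problem. We know of no proof of the theorems of \cite{ENT} other than the original one.

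The purpose of this note is to give a much shorter proof. We keep the Fourier-analytic first step, but then estimate the perturbed function directly, without differentiating it. None of \eqref{eq:Sza}, \eqref{eq:Ball} and \eqref{eq:Ball-int} is used.


\section{Main results}

We write $\|X\|_2 = (\E|X|^2)^{1/2}$ and $\|a\|_\infty = \max_j|a_j|$. A random vector $X$ is symmetric if $X$ and $-X$ have the same law, in which case its characteristic function is real. The Wasserstein distance $\W(X,Y)$ is the minimum of $\|X-Y\|_2$ over all couplings of the two laws.

We begin with the perturbed form of \eqref{eq:Sza}.

\begin{theorem}\label{thm:S}
Suppose that $X_1, X_2, \dots$ are i.i.d.\ symmetric random variables with
\begin{equation}\label{eq:hypS}
\big\||X_1|-1\big\|_2 \leq \frac{1}{150}.
\end{equation}
Then every unit vector $a$ in $\R^n$ with $\|a\|_\infty \leq \frac{1}{\sqrt2}$ satisfies
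\[
\E\left|\sum_{j=1}^n a_jX_j\right| \geq \E\left|\frac{X_1+X_2}{\sqrt{2}}\right|.
\]
\end{theorem}

This contains \cite[Theorem 1]{ENT}, which has $10^{-4}$ in place of $\frac{1}{150}$. The perturbed form of \eqref{eq:Ball} is next.

\begin{theorem}\label{thm:B}
Suppose that $X_1, X_2, \dots$ are i.i.d.\ symmetric random vectors in $\R^3$ whose characteristic function $\phi$ obeys
\begin{equation}\label{eq:decay}
|\phi(t)| \leq \frac{C_0}{|t|}, \qquad t \neq 0.
\end{equation}
Put $C_1 = \max\{C_0,1\}$, let $\xi$ be uniform on $\mathbb{S}^2$, and suppose also that
\begin{equation}\label{eq:hypB}
\W(X_1,\xi) \leq 10^{-5}C_1^{-1}.
\end{equation}
Then every unit vector $a$ in $\R^n$ with $\|a\|_\infty \leq \frac{1}{\sqrt2}$ satisfies
\[
\E\left|\sum_{j=1}^n a_jX_j\right|^{-1} \leq \E\left|\frac{X_1+X_2}{\sqrt{2}}\right|^{-1}.
\]
\end{theorem}

This contains \cite[Theorem 2]{ENT}, where the right-hand side of \eqref{eq:hypB} is the smaller quantity $10^{-38}C_1^{-9}\min\{(\E|X_1|^3)^{-6},1\}$. It was left open there whether the third moment and the decay of $\phi$ are essential. Theorem \ref{thm:B} shows that the third moment is not; for the decay, see Remark \ref{rem:decay}.

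The reduction of each theorem to an integral inequality (Lemmas \ref{lm:F} and \ref{lm:G}) goes back to Haagerup and Ball, and is the one used in \cite{ENT}. The quadratic bound in \eqref{eq:close} below is also from \cite{ENT}; we include its short proof. Subtracting a constant from a power so as to control its sign, as we do in Lemma \ref{lm:gauss}, is the device behind the Nazarov--Podkorytov lemma \cite{NP}. What we believe to be new is the interpolation in Section \ref{sec:S}, and the observation that a crude upper bound on $\phi^2$ and a lower bound on its integral are all that Theorem \ref{thm:B} requires.


\section{Proof of Theorem \ref{thm:S}}\label{sec:S}

Let $\phi$ be the characteristic function of $X_1$ and put $w = \phi^2$, so that $0 \leq w \leq 1$. With the measure $\dd\nu(t) = \frac{\dd t}{\pi t^2}$ on $\R$, we have $|x| = \int (1-\cos tx)\,\dd\nu(t)$. Hence, by independence and symmetry,
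\begin{equation}\label{eq:fourierS}
\E\left|\sum_{j=1}^n a_jX_j\right| = \int \Big(1-\prod_{j=1}^n \phi(a_jt)\Big)\dd\nu(t), \qquad a \in \R^n.
\end{equation}
Everything will follow from the next bound on the function
\[
F(p) = \int (1-w^p)\,\dd\nu, \qquad p \geq 1.
\]

\begin{lemma}\label{lm:F}
If \eqref{eq:hypS} holds, then $F(p) \geq \sqrt{p}\,F(1)$ for all $p \geq 1$.
\end{lemma}

Let us first deduce the theorem. Discard the zero weights and put $p_j = 1/(2a_j^2)$, so that $p_j \geq 1$. The AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\prod_{j=1}^n |\phi(a_jt)| \leq \sum_{j=1}^n a_j^2\, w(a_jt)^{p_j}.
\end{equation}
Inserting this into \eqref{eq:fourierS}, rescaling $t$ in each term and applying the lemma, we get
\[
\E\left|\sum_{j=1}^n a_jX_j\right| \geq \sum_{j=1}^n a_j^2\,\frac{F(p_j)}{\sqrt{2p_j}} \geq \frac{F(1)}{\sqrt2} = \E\left|\frac{X_1+X_2}{\sqrt2}\right|.
\]
To prove the lemma, we estimate $F$ at the integers and interpolate.

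\subsection{Values at the integers}

For an integer $k \geq 1$, formula \eqref{eq:fourierS} says that $F(k) = \E|X_1+\dots+X_{2k}|$. For random signs, this is the classical mean distance of the simple random walk from the origin,
\[
b_k = \E|\e_1+\dots+\e_{2k}| = \frac{2k}{4^k}\binom{2k}{k}.
\]
In particular,
\begin{equation}\label{eq:b}
b_1 = 1, \qquad b_2 = \frac32, \qquad b_3 = \frac{15}{8}, \qquad b_{k+1} = \Big(1+\frac{1}{2k}\Big)b_k.
\end{equation}
Set $\delta = \frac{1}{150}$. By symmetry we may assume that $X_j = \e_j|X_j|$, with the signs independent of the magnitudes. The differences $X_j-\e_j$ are then independent and centred, with $L_2$-norm at most $\delta$, so
\begin{equation}\label{eq:integers}
|F(k)-b_k| \leq \Big\|\sum_{j=1}^{2k}(X_j-\e_j)\Big\|_2 \leq \delta\sqrt{2k}.
\end{equation}

\subsection{A bound between the integers}

Let $0 \leq q \leq 1$. The third derivative of $u \mapsto u^q$ is nonnegative, so Taylor's formula at $u = 1$ gives
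\[
u^q \leq 1-q(1-u)-\frac{q(1-q)}{2}(1-u)^2, \qquad 0 < u \leq 1.
\]
Multiplying by $u^k$, substituting $u = w(t)$ and integrating, we find
\begin{equation}\label{eq:interp}
F(k+q) \geq (1-q)F(k)+qF(k+1)+\frac{q(1-q)}{2}D_k,
\end{equation}
where
\[
D_k = \int w^k(1-w)^2\,\dd\nu = 2F(k+1)-F(k)-F(k+2) \geq 0.
\]

\subsection{Proof of Lemma \ref{lm:F}}

Write $p = k+q$ with an integer $k \geq 1$ and $0 \leq q \leq 1$.

\smallskip
\noindent\emph{The case $k \geq 2$.} By \eqref{eq:b},
\[
(1-q)b_k+qb_{k+1} = \Big(1+\frac{q}{2k}\Big)b_k \geq \sqrt{\frac{k+q}{k}}\;b_k.
\]
Taking $q = 1$ shows that $b_k/\sqrt{2k}$ increases with $k$, so it is at least $b_2/2 = \frac34$. Now drop the last term in \eqref{eq:interp}, and use \eqref{eq:integers} and the concavity of the square root:
\[
F(p) \geq \sqrt{2p}\,\Big(\frac34-\delta\Big) \geq \sqrt{2p}\,\Big(\frac{1}{\sqrt2}+\delta\Big) \geq \sqrt p\,F(1).
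\]

\noindent\emph{The case $k = 1$.} We have $\sqrt{1+q} \leq 1+\frac q2-\frac{q^2}{12}$, because
\[
1+\frac q2-\sqrt{1+q} = \frac{q^2/4}{1+q/2+\sqrt{1+q}} \geq \frac{q^2}{12}.
\]
Combining this with \eqref{eq:interp} and collecting terms yields
\[
F(p)-\sqrt p\,F(1) \geq q(1-q)\Big[2F(2)-2F(1)-\tfrac12F(3)\Big]+q^2\Big[F(2)-\tfrac{17}{12}F(1)\Big].
\]
By \eqref{eq:b} and \eqref{eq:integers}, the first bracket is at least $\frac1{16}-9\delta$ and the second is at least $\frac1{12}-5\delta$. Both numbers are positive. \hfill$\square$


\section{Proof of Theorem \ref{thm:B}}

Here the role of $\nu$ is played by the measure $\dd\mu(t) = \frac{\dd t}{2\pi^2|t|^2}$ on $\R^3$. For radial functions, $\int h(|t|)\,\dd\mu(t) = \frac2\pi\int_0^\infty h(r)\,\dd r$. If the characteristic function $\phi_Y$ of a random vector $Y$ in $\R^3$ is $\mu$-integrable or nonnegative, then
\begin{equation}\label{eq:fourierB}
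\E|Y|^{-1} = \int \phi_Y\,\dd\mu.
\end{equation}
This is a case of a formula of Gorin and Favorov \cite{GF}. To verify it, let $\gamma_r$ be the density of the Gaussian law $N(0,r^2I_3)$. Then
\[
\E|Y|^{-1} = \sqrt{\frac2\pi}\int_0^\infty \E e^{-r^2|Y|^2/2}\,\dd r = \sqrt{\frac2\pi}\int_0^\infty\!\!\int_{\R^3}\phi_Y(t)\gamma_r(t)\,\dd t\,\dd r,
\]
and Fubini's theorem finishes the job, since $\sqrt{2/\pi}\int_0^\infty\gamma_r(t)\,\dd r = (2\pi^2|t|^2)^{-1}$.

As before, put $w = \phi^2$, and define
\[
G(p) = \int w^p\,\dd\mu, \qquad p \geq 1,
\]
which is finite by \eqref{eq:decay}. The counterpart of Lemma \ref{lm:F} is the following.

\begin{lemma}\label{lm:G}
If \eqref{eq:decay} and \eqref{eq:hypB} hold, then $\sqrt p\,G(p) \leq G(1)$ for all $p \geq 1$.
\end{lemma}

This implies the theorem. Indeed, \eqref{eq:amgm} still holds, with the same $p_j = 1/(2a_j^2)$, and its right-hand side is $\mu$-integrable. So \eqref{eq:fourierB}, a rescaling of $t$ and the lemma give
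\[
\E\left|\sum_{j=1}^n a_jX_j\right|^{-1} \leq \sum_{j=1}^n a_j^2\sqrt{2p_j}\,G(p_j) \leq \sqrt2\,G(1) = \E\left|\frac{X_1+X_2}{\sqrt2}\right|^{-1}.
\]

\subsection{A comparison with the Gaussian}

The main step has nothing to do with characteristic functions. It shows that a function lying below a Gaussian, except where it is small, satisfies the inequality of Lemma \ref{lm:G} as soon as its integral slightly exceeds that of the Gaussian.

\begin{lemma}\label{lm:gauss}
Let $\alpha > 0$, $g(t) = e^{-\alpha|t|^2}$ and $\lambda = e^{-5/2}$. Put $B = \int g\,\dd\mu = (\pi\alpha)^{-1/2}$. If a measurable function $f$ on $\R^3$ satisfies
\[
0 \leq f \leq \max\{g,\lambda\} \qquad\text{and}\qquad 1.015\,B \leq \int f\,\dd\mu < \infty,
\]
then $\sqrt p\int f^p\,\dd\mu \leq \int f\,\dd\mu$ for all $p \geq 1$.
\end{lemma}

\begin{proof}
Write $p = 1+q$ with $q > 0$, and $\int f\,\dd\mu = B+D$, so that $D \geq 0.015\,B$. With $x_+ = \max\{x,0\}$, we have pointwise
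\begin{equation}\label{eq:pointwise}
f\,(f^q-\lambda^q) \leq g\,(g^q-\lambda^q)_+ \leq g\,(g^q-\lambda^q)+q\lambda^q\,g\Big(\log\frac\lambda g\Big)_+.
\end{equation}
The first inequality holds because either $f \leq \lambda$ or $\lambda < f \leq g$. The second holds because $1-(g/\lambda)^q \leq q\log(\lambda/g)$. Substituting $v = \alpha|t|^2$, we get
\[
\int g\Big(\log\frac\lambda g\Big)_+\dd\mu = B\int_{5/2}^\infty\Big(v-\frac52\Big)\frac{e^{-v}}{\sqrt{\pi v}}\,\dd v \leq \frac{e^{-5/2}}{\sqrt{5\pi/2}}\,B \leq 0.03\,B \leq 2D.
\]
Since $\int g^p\,\dd\mu = B/\sqrt p$, integrating \eqref{eq:pointwise} gives
\[
\int f^p\,\dd\mu \leq \frac{B}{\sqrt p}+\lambda^q(1+2q)D.
\]
Finally, $\lambda^q(1+2q) \leq e^{-5q/2}e^{2q} = e^{-q/2} \leq 1/\sqrt p$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:G}}

We check that Lemma \ref{lm:gauss} applies to $f = w$ with $\alpha = 0.333$. For this $\alpha$ we have $B < 0.978$, so $1.015\,B < 0.993$.

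Set $\delta = 10^{-5}C_1^{-1}$ and couple $X_1$ with $\xi$ so that $\|X_1-\xi\|_2 \leq \delta$. The characteristic function of $\xi$ is $\sigma(t) = \frac{\sin|t|}{|t|}$. Apply the inequality $|\cos x-\cos y| \leq |x-y|\min\{1,\frac12|x+y|\}$ to $x = \scal{t}{X_1}$ and $y = \scal{t}{\xi}$, and take expectations. Since $\|X_1+\xi\|_2 \leq 2+\delta \leq 4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:close}
|\phi(t)-\sigma(t)| \leq \delta\min\big\{|t|,\,2|t|^2\big\}.
\end{equation}

\smallskip
\noindent\emph{Small $t$.} For $|t| \leq \pi$, Euler's product for the sine shows that
\[
0 \leq \sigma(t) = \prod_{k \geq 1}\Big(1-\frac{|t|^2}{k^2\pi^2}\Big) \leq e^{-|t|^2/6}.
\]
As $e^{\pi^2/6} < 6$, it follows from \eqref{eq:close} that $|\phi(t)| \leq e^{-|t|^2/6}(1+12\delta|t|^2)$. Therefore
\[
w(t) \leq e^{-(1/3-24\delta)|t|^2} \leq e^{-0.333|t|^2} = g(t).
\]

\noindent\emph{Large $t$.} For $|t| \geq \pi$ we have $|\sigma(t)| \leq \frac14$: this is clear if $|t| \geq 4$, while $|\sin r| \leq r-\pi \leq r/4$ for $\pi \leq r \leq 4$. Using \eqref{eq:close} when $\pi \leq |t| \leq 4C_1$ and \eqref{eq:decay} when $|t| \geq 4C_1$, we obtain $|\phi(t)| \leq \frac14+4\delta C_1 < 0.26$. Therefore $w(t) < 0.07 < \lambda$.

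\smallskip
\noindent\emph{The integral.} By \eqref{eq:close} and $|\sigma(t)| \leq 1/|t|$, we have $w \geq \sigma^2-2|\sigma||\phi-\sigma| \geq \sigma^2-2\delta$. Integrating over $|t| \leq 200$ and using $\int_0^\infty (\sin r/r)^2\,\dd r = \pi/2$, we conclude that
\[
\int w\,\dd\mu \geq \frac2\pi\int_0^{200}\Big(\frac{\sin^2r}{r^2}-2\delta\Big)\dd r \geq 1-\frac2\pi\Big(\frac1{200}+400\,\delta\Big) > 0.994.
\]
Both hypotheses of Lemma \ref{lm:gauss} thus hold. \hfill$\square$


\section{Concluding remarks}

\begin{remark}
Taking $f = \sigma^2$ in Lemma \ref{lm:gauss} proves Ball's integral inequality \eqref{eq:Ball-int}. The only facts needed are that $\sigma^2 \leq \max\{e^{-|t|^2/3},\frac1{16}\}$ and $\int\sigma^2\,\dd\mu = 1$. In particular, the individual oscillations of $\sin r/r$ play no role.
\end{remark}

\begin{remark}\label{rem:decay}
No rate of decay is needed in Theorem \ref{thm:B}. Its conclusion holds whenever, for some $R > 0$,
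\[
\sup_{|t| \geq R}|\phi(t)| \leq \frac14 \qquad\text{and}\qquad \W(X_1,\xi) \leq \min\Big\{10^{-5},\frac{1}{30R}\Big\}.
\]
Indeed, if $G(1) = \infty$, then $\E|X_1+X_2|^{-1} = \infty$ by \eqref{eq:fourierB} and there is nothing to prove. Otherwise, the only change in the proof is for $|t| \geq \pi$, where now $w(t) \leq (\frac14+\frac1{30})^2 < \lambda$. We do not settle here whether closeness in $\W$ alone is enough.
\end{remark}


\end{document}
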